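\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\etr}{\varepsilon_{\rm tr}}
\newcommand{\egen}{\varepsilon_{\rm gen}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Var}{Var}

\title{A necessary and sufficient condition for Gaussian universality\\ in high-dimensional generalized linear estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

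\begin{document}
\maketitle

\begin{abstract}
We study ridge-regularized generalized linear estimation with a convex loss when the sample size is proportional to the dimension. We first prove an exact asymptotic formula for the training and test errors. It holds for an arbitrary joint law of input and label, provided the label and the one-dimensional marginals of the input have uniformly integrable squares. We then determine exactly when, under a single-index teacher, the errors agree for all tasks with those of Gaussian data. The quadratic forms built from the second-moment matrix must concentrate, and the characteristic function of the input must be Gaussian to second order along a family of planes through the teacher. For Gaussian mixtures this gives explicit conditions which do not require equal covariances. For centered data and a random teacher, universality of all generalized linear models is equivalent to the Marchenko--Pastur law.
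\end{abstract}

\section{Introduction}

Sharp results on high-dimensional learning are usually proved for Gaussian inputs, and they often describe data that are far from Gaussian. Pesce, Krzakala, Loureiro and Stephan \cite{PKLS} examined this for Gaussian mixtures labelled by a single-index teacher. Their main theorem \cite[Thm.~3.3]{PKLS}, based on a replica formula, says that the mixture has the errors of one Gaussian if the clusters share a covariance, the teacher is uncorrelated with the means, and the task is symmetric. They also gave examples where universality fails, and experiments where it holds beyond their hypotheses. Here we find the exact boundary, without restricting to mixtures.

\subsection{Main results}
\begin{itemize}[leftmargin=*]
\item \textbf{Exact asymptotics for general data.} The errors are given by a deterministic strongly convex problem (Theorem \ref{thm:exact}). We assume no concentration inequality, independence of coordinates, mixture structure or label model. Bounded moments of order $2+\epsilon$ suffice, and the loss need not be smooth.
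\item \textbf{A criterion for universality.} For any such input law and a deterministic teacher, two explicit conditions are together necessary and sufficient for Gaussian universality (Theorem \ref{thm:iff}).
\item \textbf{Gaussian mixtures.} The decorrelation assumption of \cite{PKLS} is necessary. Homoscedasticity is not, and we give its exact replacement (Corollary \ref{cor:gmm}).
\item \textbf{Random teachers.} For centered data, universality holds for every task if and only if it holds for ridge regression on pure noise. For isotropic data this is the thin-shell condition (Corollary \ref{cor:random}).
\end{itemize}

\subsection{Related works}

\paragraph{Exact asymptotics:} Finite Gaussian mixtures are treated in \cite{LSG,PKLS}, elliptical designs in \cite{EK} and linear factor mixtures in \cite{ML}. For concentrated data, Yaakoubi et al.\ \cite{YLTL} described the test score as a possibly non-Gaussian signal plus Gaussian noise, assuming Gaussianity of the estimator. Louart \cite{Lou} proved a central limit theorem for the estimator under a Poincar\'e inequality. The result closest to Theorem \ref{thm:exact} is that of Zhang, Louart, Tiomoko and Liao \cite{ZLTL}. They prove the score law for smooth Lipschitz losses when the data satisfy a dimension-free Poincar\'e inequality. They allow more general penalties than we do, including the Lasso. Their hypothesis forces all quadratic forms of the input to concentrate, so their leverage and noise level are constants. In our formula both are functions of the input.

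\paragraph{Gaussian universality:} Sufficient conditions are known for random features \cite{HL}, for random labels \cite{GKL}, and under a one-dimensional central limit theorem, either globally \cite{MS} or within each cluster \cite{DSK}. Failures are studied in \cite{PKLS,EK,ML,YLTL}. For the spectrum alone, Yaskov \cite{Yas} showed that concentration of quadratic forms is necessary and sufficient for the Marchenko--Pastur law to hold for all projections of an isotropic vector. We know of no earlier necessary and sufficient condition for learning errors in this generality.

\paragraph{Methods:} We use the leave-one-out method of \cite{EBB,EK} and the self-concordance condition of \cite{Bach}. As in \cite{ZLTL}, we apply Stein's method on average over the test point. The idea of encoding saddle-point equations in an infinite-dimensional convex problem comes from \cite{MRSY,BK}.

\section{Setting \& motivation}

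Let $z_i=(x_i,y_i)\in\R^d\times\R^k$, $i\le n$, be independent copies of $z=(x,y)$. The law of $z$ may depend on $n$. The label dimension $k$ is fixed, and $d\le Kn$ for a constant $K$. We absorb the usual factor $n^{-1/2}$ into the inputs and write $\Sigma=n\E xx^\top$. For fixed $\lambda>0$, the estimator $\hat\theta$ minimizes
\[
F(\theta)=\sum_{i=1}^n\ell(y_i,x_i^\top\theta)+\frac\lambda2|\theta|^2 .
\]
Given a metric $h$ and a fresh sample $z$, the training and test errors are
\[
\etr=\frac1n\sum_{i=1}^n\ell(y_i,x_i^\top\hat\theta),\qquad \egen=\E_z\,h(y,x^\top\hat\theta).
\]
We write $X_n\simeq Y_n$ if $X_n-Y_n\to0$ in probability. Two assumptions are in force throughout.

\begin{assumption}\label{as:data}
The variables $|y|^2$ and $n(v^\top x)^2$, over all $n$ and all unit vectors $v$, are uniformly integrable.
\end{assumption}

\begin{assumption}\label{as:loss}
The functions $\ell$ and $h$ are continuous and do not depend on $n$. The loss is convex in $t$, with $0\le\ell(y,t)\le K(1+|y|^2+t^2)$. The metric satisfies $|h(y,0)|\le K(1+|y|^2)$ and
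$|h(y,t)-h(y,t')|\le K(1+|y|+|t|+|t'|)|t-t'|$.
\end{assumption}

This covers the square, logistic, hinge, Huber and absolute losses. The classification error follows by approximation when the limiting score has no atom at zero. The universality results use the following label model.

\begin{model}[Single-index teacher]\label{mod:teacher}
Let $|\theta_0|^2\le Kn$, $\tau=\theta_0^\top x$ and $y=f_0(\tau,\eta)$. Here $\eta$ is an independent standard Gaussian vector of fixed dimension. The function $f_0$ is continuous almost everywhere, and $|f_0|\le K(1+|\tau|+|\eta|)$. A \emph{task} is a triple $(f_0,\ell,\lambda)$, with any $k$ and $K$.
\end{model}

\begin{definition}
The \emph{Gaussian model} has inputs $\mathcal N(0,\Sigma/n)$ and the same teacher. \emph{Gaussian universality} holds if $\etr\simeq\etr^{\rm G}$ and $\egen\simeq\egen^{\rm G}$ for every task and every metric, where G refers to the Gaussian model.
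\end{definition}

\section{Main theoretical results}

\subsection{Exact asymptotics}

Let $\nu$ be $n$ times the law of $z$, and let $\xi\sim\mathcal N(0,1)$ be independent of everything else. For $\mu\in\R^d$ and $S\in L^2(\nu;\R^d)$, define
\begin{gather*}
\sigma_S(x)^2=\int (x^\top S(z'))^2\dd\nu(z'),\qquad
\varphi_y(m,\sigma,\rho)=\inf_{\E v(\xi)^2\le\rho^2}\E_\xi\,\ell\big(y,m+\sigma\xi+v(\xi)\big),\\
\cE(\mu,S)=\int\varphi_y\big(x^\top\mu,\sigma_S(x),x^\top S(z)\big)\dd\nu(z)+\frac\lambda2\big(|\mu|^2+\|S\|^2\big),
\end{gather*}
with $\varphi_y=+\infty$ when $\rho<0$.

\begin{theorem}[Exact asymptotics]\label{thm:exact}
The functional $\cE$ is strongly convex and has a unique minimizer $(\mu_\star,S_\star)$. With $\sigma_\star=\sigma_{S_\star}$,
\[
\etr\simeq\E\,\varphi_y\big(x^\top\mu_\star,\sigma_\star(x),x^\top S_\star(z)\big),\qquad
\egen\simeq\E\,h\big(y,x^\top\mu_\star+\sigma_\star(x)\xi\big),
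\]
and $|\hat\theta|^2/n\simeq(|\mu_\star|^2+\|S_\star\|^2)/n$.
\end{theorem}

The minimizer also has a description by saddle-point equations. For a function $f(z,\xi)$ and $j=0,1,2$, put $T_j[f]=\int\E_\xi f\;x^{\otimes j}\dd\nu$. Given a vector $\mu$ and matrices $A,B\succeq0$, set
\begin{equation}\label{eq:fields}
Q=(\lambda+A)^{-1},\quad V(x)=x^\top Qx,\quad \sigma(x)^2=x^\top QBQx,\quad \omega=x^\top\mu+\sigma(x)\xi .
\end{equation}
For a smooth loss let $p=\prox_{V\ell(y,\cdot)}(\omega)$, $g=g(z,\omega,V)=\ell'(y,p)$ and $g'=\partial_\omega g$. The equations are
\begin{equation}\label{eq:saddle}
\lambda\mu=-T_1[g],\qquad A=T_2[g'],\qquad B=T_2[g^2].
\end{equation}
The test score is distributed as $\omega$ and the training score as $p$. Appendix \ref{app:exact} makes this precise and proves the theorem.

\subsection{A criterion for universality}

From now on the labels follow Model \ref{mod:teacher}. We assume that $\theta_0^\top\Sigma\theta_0/n$ has a positive limit, and that
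\[
\df(\kappa)=\lim_n\tfrac1n\tr\Sigma(\Sigma+\kappa)^{-1}
\]
exists for each $\kappa>0$. The existence of these limits can always be arranged along subsequences. A \emph{teacher direction} is a vector
\[
v=s\,\theta_0+t\,(\Sigma+\kappa)^{-1}\theta_0,\qquad s,t\in\R,\quad \df(\kappa)<1,
\]
where $s,t,\kappa$ do not depend on $n$. Let $\Phi(v)=\E e^{iv^\top x}$ and $\Phi_{\rm G}(v)=e^{-v^\top\Sigma v/2n}$.

\begin{theorem}[Criterion for Gaussian universality]\label{thm:iff}
Gaussian universality holds if and only if both of the following conditions hold.
\begin{itemize}
\item[\rm(Q)] For every integer $j\ge0$, $\ x^\top\Sigma^jx\simeq\frac1n\tr\Sigma^{j+1}$.
\item[\rm(P)] For every teacher direction $v$,
\[
|\Phi(v)-\Phi_{\rm G}(v)|+\sqrt n\,|\nabla\Phi(v)-\nabla\Phi_{\rm G}(v)|+\sqrt n\,\|\nabla^2\Phi(v)-\nabla^2\Phi_{\rm G}(v)\|_F\to0 .
\]
\end{itemize}
\end{theorem}

Condition (Q) says that almost all samples have the same leverage. The first term in (P) is a two-dimensional central limit theorem. The other two say that these two projections affect the conditional first and second moments of $x$ only as they would for a Gaussian. Nothing is required of $\Phi$ at other points. The theorem and its corollaries are proved in Appendix \ref{app:univ}.

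At $v=0$, condition (P) requires the data to be \emph{centered}, meaning $\sqrt n\,|\E x|\to0$. This requirement disappears for the symmetric tasks of \cite{PKLS}. Suppose that $\ell(-y,-t)=\ell(y,t)$, that $h(-y,-t)=h(y,t)$, and that changing the sign of $\tau$ changes the law of $y$ into that of $-y$. Multiplying each sample by a random sign then preserves the errors and centers the data. For such tasks, the sufficiency statements in the next two corollaries therefore hold without centering.

\subsection{Gaussian mixtures}

\begin{corollary}\label{cor:gmm}
Let $x\sim\sum_{c\in\mathcal C}p_c\,\mathcal N(m_c/\sqrt n,\Sigma_c/n)$ be centered. Suppose that $\mathcal C$ is finite, the weights $p_c>0$ are fixed, and $|m_c|$ and $\|\Sigma_c\|$ are bounded. Gaussian universality holds if and only if, for every $c$, every $j\ge0$ and every teacher direction $v$,
\begin{equation}\label{eq:gmm}
\frac1n\tr\big[(\Sigma_c-\Sigma)\Sigma^j\big]\to0,\qquad \frac{m_c^\top v}{\sqrt n}\to0,\qquad \frac{v^\top(\Sigma_c-\Sigma)v}{n}\to0 .
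\end{equation}
\end{corollary}

Consider the homoscedastic case $\Sigma_c=\bar\Sigma$. Then $\Sigma-\bar\Sigma=\sum_cp_cm_cm_c^\top$, so the first condition is automatic and the third follows from the second. By the resolvent identity, the second is unchanged if teacher directions are built from $\bar\Sigma$. It is thus Assumption 1 of \cite{PKLS}, imposed at every $\lambda$. Under it, the Gaussian models with covariances $\Sigma$ and $\bar\Sigma$ satisfy the same equations \eqref{eq:saddle} up to negligible terms. So we obtain the conclusion of \cite[Thm.~3.3]{PKLS} together with a converse.

\subsection{Random teachers}

\begin{corollary}\label{cor:random}
Let $x$ be centered with $\lim\tr\Sigma/n>0$, and let $\theta_0\sim\mathcal N(0,I_d)$ be independent of the inputs. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item Gaussian universality holds.
\item For every $\lambda>0$, ridge regression on independent $\mathcal N(0,1)$ labels satisfies $\etr\simeq\etr^{\rm G}$.
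\item Condition {\rm(Q)} holds.
\end{enumerate}
\end{corollary}

Let $X$ be the matrix with rows $x_i^\top$. The expected training error in (ii) is $\frac{\lambda^2}{2n}\E\tr(XX^\top+\lambda)^{-2}$. So (ii) says that the spectrum follows the generalized Marchenko--Pastur law associated with $\Sigma$.

\section{Illustrations and limits}

\paragraph{Heteroscedastic mixtures.} Take centered clusters with covariances ${\rm diag}(0.1I,1.9I)$ and ${\rm diag}(1.9I,0.1I)$, the two blocks having equal size. With the weights $(0.8,0.2)$ of \cite[App.~C.1]{PKLS}, the values of $\tr(\Sigma_c\Sigma)/d$ are $1.486$ and $0.514$. Hence (Q) fails, whatever the teacher. With weights $(1/2,1/2)$ we have $\Sigma=I$. Universality then holds exactly when $|\theta_0|^2$ is asymptotically split equally between the blocks.

\paragraph{Whitened data.} If $\Sigma=I$, condition (Q) reads $|x|^2\simeq d/n$. For centered data and a random teacher, this one scalar condition decides universality.

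\paragraph{Bounded second moments are not enough.} Let $d=n$ and let $x$ be uniform on the vectors $\pm e_j$. Then $\Sigma=I$ and (Q) holds. But $X^\top X$ is diagonal with asymptotically Poisson entries, so Corollary \ref{cor:random}(ii) fails. Assumption \ref{as:data} therefore cannot be replaced by a bound on $\|\Sigma\|$.

\paragraph{What is not covered.} We treat the ridge penalty at fixed $\lambda>0$ and give no rates. The limit $\lambda\to0^+$ can be taken only after $n\to\infty$. The criterion concerns all tasks at once. A particular task may be universal when it fails, and its errors are then still given by Theorem \ref{thm:exact}.

\appendix

\section{Proof of the exact asymptotics}\label{app:exact}

The symbol $\lesssim$ hides constants independent of $n$, and UI means uniformly integrable. We allow the loss to depend on all of $z$, and $z$ to carry auxiliary noise variables. We write $\|\cdot\|_*$ for the trace norm, so that $\|M\|_*\lesssim\sqrt n\|M\|_F$.

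Since $\|\Sigma\|\lesssim1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:basic}
\begin{gathered}
|T_1[f]|^2\lesssim T_0[|f|^2],\qquad \|T_2[f]\|_F^2\lesssim T_0[|f|^2|x|^2],\qquad\|T_2[f]\|\lesssim\sup|f|,\\
\int|Mx|^2\dd\nu\lesssim\|M\|_F^2,\qquad\int|x^\top Mx|\dd\nu\lesssim\|M\|_* .
\end{gathered}
\end{equation}
For the second bound, use $\|T_2[f]\|_F^2=\iint f(z)\overline{f(z')}(x^\top x')^2\dd\nu\dd\nu$.

If $C\succeq0$ and $\tr C\lesssim n$, then $x^\top Cx$ is a bounded multiple of a convex combination of variables $n(v^\top x)^2$. It is therefore UI. This applies to $|x|^2$, and to $(x^\top\mu)^2$ and $\sigma_S(x)^2$ when $|\mu|^2+\|S\|^2\lesssim n$. In particular, if $f$ is bounded and tends to $0$ in probability, then $T_1[f]$ and $T_2[f]$ are $o(\sqrt n)$. Estimates of this form refer to the Euclidean and Frobenius norms.

\subsection{The convex problem}

The function $\varphi_y$ is jointly convex. It is even in $\sigma$, hence nondecreasing for $\sigma\ge0$. The map $S\mapsto\sigma_S(x)$ is a seminorm. So $\cE$ is $\lambda$-strongly convex. It is lower semicontinuous by Fatou's lemma, and $\cE(0,0)\lesssim n$. It therefore has a unique minimizer, with $|\mu_\star|^2+\|S_\star\|^2\lesssim n$. We also have
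\begin{equation}\label{eq:sigmalip}
\int(\sigma_S-\sigma_{S'})^2\dd\nu\lesssim\|S-S'\|^2 .
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $\ell,\tilde\ell$ be convex losses obeying the growth bound of Assumption \ref{as:loss}. Suppose that $|\ell-\tilde\ell|\le\epsilon$ for $z\in\mathcal Z$ and $|t|\le1/\epsilon$, where $\mathbb P(z\notin\mathcal Z)\le\epsilon$. As $\epsilon\to0$, uniformly in $n$, the minima of $\cE$ and $\tilde\cE$ differ by $o(n)$ and their minimizers by $o(\sqrt n)$.
\end{lemma}

\begin{proof}
Take $v$ admissible for $\tilde\varphi(m,\sigma,\rho)$. Set it to zero when $z\notin\mathcal Z$ or $|m+\sigma\xi+v|>1/\epsilon$. The Chebyshev and Cauchy--Schwarz inequalities in $\xi$ give
\[
\varphi-\tilde\varphi\lesssim\epsilon+(1+|y|^2+m^2+\sigma^2)\min\{1,\ \mathbf 1_{z\notin\mathcal Z}+\epsilon(|m|+\sigma+\rho)\}.
\]
The same holds with the two losses exchanged. For feasible $(\mu,S)$ with $|\mu|^2+\|S\|^2\lesssim n$, the first factor is UI and $\E\,x^\top S(z)\lesssim1$. Hence $|\cE-\tilde\cE|=o(n)$ on this set, and strong convexity concludes.
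\end{proof}

Call a loss \emph{regular} if it is nonnegative, convex and $C^4$ in $t$, vanishes when $|x|>R$ for a constant $R$, and satisfies
\[
\ell(z,0)\lesssim1+|y|^2,\qquad|\ell'|+\ell''\lesssim1,\qquad|\ell'''|+|\ell''''|\lesssim\ell''.
\]
Then $g'=\ell''/(1+V\ell'')$ and $\partial_Vg=-gg'$. So $g$ and its first three $\omega$-derivatives are bounded, and $g,g'$ are Lipschitz in $V$. An \emph{approximate solution} is a triple $(\mu,A,B)$ with $|\mu|^2\lesssim n$ and $\|A\|+\|B\|\lesssim1$ that satisfies \eqref{eq:saddle} up to $o(\sqrt n)$.

\begin{lemma}\label{lem:stable}
For a regular loss and an approximate solution, let $\gamma(z)^2=\E_\xi g^2$ and $S(z)=\gamma(z)Qx$. Then
\[
|\mu-\mu_\star|^2+\|S-S_\star\|^2+\int(\sigma-\sigma_\star)^2\dd\nu=o(n),
\]
and $\min\cE=\cE_0+o(n)$, where $\cE_0=T_0[\ell(z,p)]+\frac\lambda2(|\mu|^2+\|S\|^2)$.
\end{lemma}

\begin{proof}
We have $\sigma_S(x)^2=x^\top QT_2[g^2]Qx$, so $\int(\sigma_S-\sigma)^2\dd\nu=o(n)$ by \eqref{eq:basic}. The choice $v=-Vg$ has $L^2$ norm $x^\top S(z)$. Since $\ell$ is Lipschitz, it gives $\cE(\mu,S)\le\cE_0+o(n)$.

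For the lower bound, use the tangent to $\ell$ at $p$, the identity $\E_\xi[g\xi]=\sigma\E_\xi g'$, and $\E_\xi[gv]\ge-\gamma\|v\|_{L^2}$. This yields
\[
\varphi(x^\top\mu_\star,\sigma_\star,x^\top S_\star)\ge\E_\xi\ell(z,p)+(\E_\xi g)\,x^\top(\mu_\star-\mu)+(\E_\xi g')\,\sigma(\sigma_\star-\sigma)-\gamma\,x^\top(S_\star-S)(z).
\]
After integration we may replace $\sigma$ by $\sigma_S$ at a cost $o(n)$. By Cauchy--Schwarz,
\[
\sigma_S(\sigma_\star-\sigma_S)\ge\int(x^\top S(z'))\,\big(x^\top(S_\star-S)(z')\big)\dd\nu(z').
\]
Since $g'\ge0$, adding the penalty gives
\begin{align*}
\min\cE\ge\cE_0&+\langle\lambda\mu+T_1[g],\mu_\star-\mu\rangle+\langle(\lambda+T_2[g'])S-\gamma x,\,S_\star-S\rangle\\
&+\tfrac\lambda2\big(|\mu_\star-\mu|^2+\|S_\star-S\|^2\big)-o(n).
\end{align*}
Now $(\lambda+T_2[g'])S-\gamma x=\gamma(T_2[g']-A)Qx$ has norm $o(\sqrt n)$. So both inner products are $o(n)$. Compare with the upper bound and use \eqref{eq:sigmalip}.
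\end{proof}

\subsection{Leave-one-out analysis}

\begin{proposition}\label{prop:loo}
For a regular loss there is an approximate solution with the following properties. Let $\psi(z,t)$ be bounded, with two bounded $t$-derivatives, and zero for $|x|>R$. Then
\[
\E_z\psi(z,x^\top\hat\theta)\simeq\E\psi(z,\omega),\qquad\E\psi(z_n,x_n^\top\hat\theta)-\E\psi(z,p)\to0 .
\]
Moreover $\min F/n\simeq\cE_0/n$ and $|\hat\theta|^2/n\simeq(|\mu|^2+\|S\|^2)/n$.
\end{proposition}

\begin{proof}
Replace $x$ by $0$ when $|x|>R$. This changes neither $\hat\theta$ nor \eqref{eq:saddle}. Assumption \ref{as:data} then gives
\begin{equation}\label{eq:delta}
\delta:=\sup_{|v|=1}\int(v^\top x)^4\dd\nu\to0,
\end{equation}
as one sees by splitting according to whether $n(v^\top x)^2\le\sqrt n$.

Let $\theta$ be the minimizer for the first $n-1$ samples. Write $z=z_n$ and $\theta_+=\hat\theta$, and let $u$ be a fresh copy of $x$. Comparing with the objective at $0$ gives $\E|\theta|^2\lesssim n$. For a Hilbert-valued symmetric statistic with values $f$ and $f_+$ on $n-1$ and $n$ samples, the Efron--Stein inequality \cite[Thm.~3.1]{BLM} gives
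\begin{equation}\label{eq:ES}
\Var f+\Var f_+\lesssim\E\int\|f_+-f\|^2\dd\nu(z).
\end{equation}

\paragraph{Step 1: adding one sample.} Sums over $j$ run over $j<n$. Put
\[
D_j=\ell''(z_j,x_j^\top\theta),\quad H=\lambda+\sum_jD_jx_jx_j^\top,\quad G=H^{-1},\quad\zeta=\max_j|x_j^\top Gx|,
\]
and $|v|_H^2=v^\top Hv$. By \eqref{eq:delta}, $\E_z\zeta^4\lesssim\delta$. Let $\Delta=\theta_+-\theta$, $s_j=x_j^\top\Delta$ and $g_+=\ell'(z,x^\top\theta_+)$. Strong convexity gives $|\Delta|\lesssim1$, so $|s_j|\lesssim1$. By regularity,
\[
\ell''(z_j,x_j^\top\theta_+)=D_j(1+r_j),\qquad1+r_j\asymp1,\qquad r_j=c_js_j+O(s_j^2),
\]
where the $c_j$ are bounded and independent of $z$. Let $G'$ be the inverse of $H+N$, where $N=\sum_jD_jr_jx_jx_j^\top$.

Subtracting the two stationarity equations gives $\Delta=-g_+\bar H^{-1}x$. Here $\bar H$ has the form of $H$, with weights $D_j(1+\bar r_j)\asymp D_j$ and $|\bar r_j|\lesssim|s_j|$. Hence $|\Delta|_H\lesssim1$ and $\sum_jD_js_j^2\lesssim1$. The matrix with columns $\sqrt{D_j}\,G^{1/2}x_j$ has norm at most $1$. The resolvent identity therefore gives
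\[
|(\bar H^{-1}-G)x|_H^2\lesssim\sum_jD_j\bar r_j^2(x_j^\top Gx)^2\lesssim\zeta^2,
\]
and the same bound holds for $(G'-G)x$. With $\Delta_0=-g_+Gx$, we conclude that
\begin{equation}\label{eq:loo}
|\Delta-\Delta_0|_H+\max_j|s_j|+\|G'-G\|\lesssim\zeta,\qquad x^\top\theta_+=\prox_{(x^\top Gx)\ell}(x^\top\theta)+O(\zeta).
\end{equation}
The inverse Hessian with $n$ samples is $G_+=G'-wG'xx^\top G'$, where $w=D_+/(1+D_+x^\top G'x)$ and $D_+=\ell''(z,x^\top\theta_+)$.

\paragraph{Step 2: quadratic forms of $G$.} We claim that for deterministic $M$ with $\|M\|\lesssim1$,
\begin{equation}\label{eq:quad}
\E\big(u^\top M(G-\E G)u\big)^2\lesssim\delta^{1/2}.
\end{equation}
Apply \eqref{eq:ES} to $u\mapsto u^\top MGu$, viewed as an element of $L^2$ of the law of $u$. Write
\[
G_+-G=-wG'xx^\top G'+GNG'NG-GNG,
\]
and set $e_j=\sqrt{D_j}\,r_j$, so that $|e|\lesssim1$. By \eqref{eq:delta}, the first term contributes a squared norm $O(\delta/n)$. The square of the second contribution is at most a constant times
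\[
\sum_{j,l}e_j^2e_l^2\,(x_j^\top GM^\top u)^2(x_l^\top Gu)^2,
\]
whose $u$-average is also $O(\delta/n)$. The third contribution is $-We$, where
\[
(We)(u)=\sum_j\sqrt{D_j}\,e_j\,(x_j^\top GM^\top u)(x_j^\top Gu).
\]
The operator $W$ does not depend on $z$. Since $\sum_jD_j(x_j^\top GM^\top u)^2\lesssim1$, we have $|We|^2\lesssim\sum_je_j^2(x_j^\top Gu)^2$. Thus $\|W\|^2\lesssim1/n$. Also $\|W\|_{\rm HS}^2\lesssim\delta$ by \eqref{eq:delta}.

By \eqref{eq:loo}, $e=-g_+Jx+O(\zeta)$ in $\ell^2$. The matrix $J$ has rows $c_j\sqrt{D_j}\,x_j^\top G$ and bounded norm. Therefore
\[
\int\|We\|^2\dd\nu\lesssim\|WJ\|_{\rm HS}^2+n\|W\|^2\,\E_z\zeta^2\lesssim\delta^{1/2},
\]
which proves \eqref{eq:quad}.

\paragraph{Step 3: population averages.} Let $\mu=\E\theta$. For a deterministic function $\psi(z,t)$, abbreviate $T_j[\psi(z',x'^\top\theta)]$ to $T_j^\psi$, where $z'$ is the integration variable. If $\psi$ and its first two derivatives are bounded, then
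\begin{equation}\label{eq:T2}
\Var(T_0^\psi/n)=o(1),\qquad\Var T_2^\psi=o(n).
\end{equation}
If the third derivative is bounded too, then
\begin{equation}\label{eq:T1}
\Var\big(T_1^\psi-(\E T_2^{\psi'})\theta\big)=o(n).
\end{equation}

To prove the bound on $T_2^\psi$, note that by \eqref{eq:basic} and \eqref{eq:loo} its increment is $T_2[\psi'\,x'^\top\Delta_0]$, up to a term of squared norm $O(\zeta^2+\delta)$. The linear map $v\mapsto T_2[\psi'x'^\top v]$ has squared Hilbert--Schmidt norm at most a constant times $\iint|x'^\top x''|^3\dd\nu\dd\nu\lesssim n\delta^{1/2}$. Now apply \eqref{eq:ES}.

In \eqref{eq:T1}, the increment is $(T_2^{\psi'}-\E T_2^{\psi'})\Delta_0$, again up to squared norm $O(\zeta^2+\delta)$. Its squared norm has $\nu$-integral $O(\|T_2^{\psi'}-\E T_2^{\psi'}\|_F^2)$, so \eqref{eq:T1} follows from the bound just proved.

The increments of $T_0^\psi/n$ and $|\theta|^2/n$ have the form $b^\top\Delta/n+O(1/n)$, with $b$ independent of $z$ and $\E|b|^2\lesssim n$. Since $\int(b^\top\Delta)^2\dd\nu\lesssim|b|^2(1+n\delta^{1/2})$, both have variance $o(1)$. The increment of $\min F-\sum_i\ell(z_i,0)$ is $O(1+|x^\top\theta|)$. With the weak law of large numbers, this shows that $\min F/n$ concentrates as well.

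\paragraph{Step 4: the matrix $Q$.} Let $\bar Q=\E G$, and let $\bar g,\bar g'$ denote $g,g'$ at $(z,x^\top\theta,x^\top\bar Qx)$. By \eqref{eq:loo} and \eqref{eq:quad}, $g_+-\bar g$ and $w-\bar g'$ tend to $0$ in $L^2$. Define
\[
A=\E T_2[\bar g'],\qquad B=\E T_2[\bar g^2],\qquad Q=(\lambda+A)^{-1}.
\]
Multiply $G_+G_+^{-1}=I$ by a deterministic $M$ with $\|M\|\le1$ and take the expected trace. By exchangeability,
\[
\tr M=\lambda\,\E\tr MG_++\E\int w\,x^\top MG'x\dd\nu=\tr\big(M\bar Q(\lambda+A)\big)+o(n),
\]
where the second equality uses \eqref{eq:loo} and \eqref{eq:quad}. The error is uniform in $M$, so $\|\bar Q-Q\|_*=o(n)$. As both matrices are bounded, $\|\bar Q-Q\|_F=o(\sqrt n)$.

\paragraph{Step 5: Gaussian fluctuations.} Stationarity and exchangeability give $\lambda\E\theta_+=-\E T_1[g_+]$. Together with \eqref{eq:T2} and \eqref{eq:T1}, this yields, in $L^2$,
\begin{equation}\label{eq:lin}
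\lambda\theta+T_1[g_+]=(\lambda+A)(\theta-\mu)+o(\sqrt n),\qquad T_2[g_+^2]=B+o(\sqrt n).
\end{equation}
Fix $u$ and a function $f$ with $|f|,|f'|,|f''|\le1$. Stationarity and exchangeability also give
\[
\lambda\E\big[u^\top Q\theta_+\,f(u^\top\theta_+)\big]=-\E\int g_+\,u^\top Qx\,f(u^\top\theta_+)\dd\nu(z).
\]
Below, $o(1)$ denotes a term bounded uniformly in $f$ by a function of $u$ whose mean tends to $0$. On the left, replacing $\theta_+$ by $\theta$ costs $o(1)$. On the right, expand
\[
f(u^\top\theta_+)=f(u^\top\theta)-g_+f'(u^\top\theta)\,u^\top Gx+O\big(|u^\top(\Delta-\Delta_0)|+(u^\top\Delta)^2\big).
\]
Multiplied by $|u^\top Qx|$, the remainder has $u$-average $O((\zeta+\delta^{1/2})/n)$. So it contributes $o(1)$, and
\[
\E\big[u^\top Q(\lambda\theta+T_1[g_+])f(u^\top\theta)\big]=\E\big[f'(u^\top\theta)\,u^\top QT_2[g_+^2]Gu\big]+o(1).
\]
Insert \eqref{eq:lin}, then use \eqref{eq:quad} with $M=QB$ and Step 4. We obtain
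\[
\E\big[u^\top(\theta-\mu)f(u^\top\theta)\big]=\sigma(u)^2\,\E f'(u^\top\theta)+o(1).
\]
Thus the characteristic function $\chi$ of $u^\top(\theta-\mu)$ satisfies $\chi'(s)=-s\sigma(u)^2\chi(s)+(1+s^2)o(1)$. Outside a set of $u$ of vanishing probability, the law of $u^\top\theta$ is therefore asymptotically $\mathcal N(u^\top\mu,\sigma(u)^2)$.

\paragraph{Step 6: conclusion.} By Step 5, conditionally on $z$ we may replace $x^\top\theta$ by $\omega$ inside expectations. Together with \eqref{eq:basic}, this shows that $(\mu,A,B)$ is an approximate solution. The two statements about $\psi$ follow from \eqref{eq:loo} and \eqref{eq:T2}. By uniform integrability, $\E\etr=\E\ell(z,p)+o(1)$. Finally, stationarity and $p=\omega-Vg$ give
\begin{align*}
\lambda\E|\hat\theta|^2&=-T_0[gp]+o(n)=\lambda|\mu|^2-\tr(AQBQ)+\tr(QB)+o(n)\\
&=\lambda\big(|\mu|^2+\tr QBQ\big)+o(n).
\end{align*}
Since $\|S\|^2=\tr QBQ+o(n)$, the concentration proved in Step 3 finishes the proof.
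\end{proof}

\subsection{General losses}\label{app:approx}

Let $\ell_L(y,t)=\inf_s\{\ell(y,s)+L|t-s|\}$, whose slope is that of $\ell$ clipped at $\pm L$. Given $\epsilon>0$, choose $L\ge1$ so that $\ell_L=\ell$ for $|y|,|t|\le1/\epsilon$. Put $\ell^\circ=\mathbf 1_{|x|\le R}\,\ell_L$, and let $\tilde\ell$ be its convolution in $t$ with a logistic density of scale $\epsilon/L$. The derivatives of that density are bounded by multiples of the density. So $\tilde\ell$ is regular, and $|\tilde\ell-\ell^\circ|\lesssim\epsilon$. In this subsection, ``small'' means tending to zero, uniformly in $n$, as $\epsilon$ and $\mathbb P(|x|>R)$ tend to zero.

Let $F^\circ$ and $\theta^\circ$ be the objective and minimizer for $\ell^\circ$, and let $\theta^-$ be the minimizer without sample $i$. Write $t=x_i^\top\theta^\circ$ and $t^-=x_i^\top\theta^-$. Stationarity provides a subgradient $q$ of $\ell^\circ(z_i,\cdot)$ at $t$ with
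\[
q\,(t^--t)\ge\lambda|\theta^\circ-\theta^-|^2.
\]
So either $t=t^-$, or $\ell$ increases from $t$ towards $t^-$. In both cases $(\ell-\ell^\circ)(z_i,t)\le(\ell-\ell^\circ)(z_i,t^-)$.

The vector $\theta^-$ is independent of $x_i$, and $|\theta^-|^2\lesssim\sum_{j\ne i}(1+|y_j|^2)$. Hence $(t^-)^2$ is UI, uniformly in $L$ and $R$. It follows that $\E[F(\theta^\circ)-F^\circ(\theta^\circ)]/n$ is small. Since $F^\circ\le F$, strong convexity shows that $\E|\min F-\min F^\circ|/n$ and $\E|\hat\theta-\theta^\circ|^2/n$ are small. The same holds when passing from $\ell^\circ$ to $\tilde\ell$.

Lemma \ref{lem:perturb} gives the corresponding statements for $\cE$. By uniform integrability, $h$ can be replaced by a function $\psi$ as in Proposition \ref{prop:loo}, with a small error in mean. Apply that proposition and Lemma \ref{lem:stable} to $\tilde\ell$, and use $n\etr=\min F-\frac\lambda2|\hat\theta|^2$. Letting $\epsilon\to0$ and $R\to\infty$ proves Theorem \ref{thm:exact}. \qed

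\section{Proof of the universality criterion}\label{app:univ}

We pass to subsequences freely, so that bounded scalars converge. Since $|x|^2$ is UI, the continuous functions $q$ for which $x^\top q(\Sigma)x\simeq\frac1n\tr\Sigma q(\Sigma)$ form a closed subspace, in the uniform norm on an interval containing the spectra. So (Q) is equivalent to this property for all continuous $q$. Under (Q) we fix $R$ such that $\mathbb P(|x|>R)\to0$.

Condition (P) says that, for $f=e^{iv^\top x}$, the values of $T_0[f]$ in the two models agree up to $o(n)$, and those of $T_1[f]$ and $T_2[f]$ agree up to $o(\sqrt n)$.

\subsection{The Gaussian model}\label{app:gauss}

Take a regular approximation of the loss, and the approximate solution given by Proposition \ref{prop:loo} in the Gaussian model. The quadratic forms $V(x)$ and $\sigma(x)^2$ concentrate around constants $V$ and $\sigma^2$. After averaging over the noise, $g$, $g'$ and $g^2$ are then functions of $(\tau,x^\top\mu)$, up to $o(1)$.

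Conditioning on these two linear forms changes the second-moment matrix by bounded rank. Hence $A=a\Sigma+o(\sqrt n)$ and $B=b\Sigma+o(\sqrt n)$, where $a=\E g'$ and $b=\E g^2$. Gaussian integration by parts, conditionally on $\tau$, gives
\[
T_1[g]=a\Sigma\mu-\beta\Sigma\theta_0+o(\sqrt n),\qquad\beta=\frac{a\,\theta_0^\top\Sigma\mu-n\E[g\tau]}{\theta_0^\top\Sigma\theta_0},
\]
and $\beta$ is bounded. We may therefore take the approximate solution to be
\begin{equation}\label{eq:gauss}
(\mu_{\rm G},a\Sigma,b\Sigma),\qquad\mu_{\rm G}=\beta Q_{\rm G}\Sigma\theta_0,\qquad Q_{\rm G}=(\lambda+a\Sigma)^{-1}.
\end{equation}
If $a>0$ in the limit, then $\df(\lambda/a)=\lim aV=\lim\E[V\ell''/(1+V\ell'')]<1$.

\subsection{Sufficiency}

Assume (Q) and (P). By Appendix \ref{app:approx} it suffices to treat the regular approximations. We show that \eqref{eq:gauss} is an approximate solution for the data too.

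By (Q), $V(x)$ and $\sigma(x)$ concentrate around their Gaussian values. If $a>0$ in the limit, every combination $s\theta_0+t\mu_{\rm G}$ is within $o(\sqrt n)$ of a teacher direction. If $a\to0$, the same holds up to $O(\sqrt n/\kappa)$ for every large $\kappa$, because $|\Sigma\theta_0-\kappa\Sigma(\Sigma+\kappa)^{-1}\theta_0|\lesssim\sqrt n/\kappa$. In either case, by \eqref{eq:basic}, (P) holds at $v=s\theta_0+t\mu_{\rm G}$.

So $U=(\tau,x^\top\mu_{\rm G})$ has the same Gaussian limit $\pi$ in both models. For $j=1,2$ and trigonometric polynomials $\chi$, the values of $T_j[\chi(U)]$ agree up to $o(\sqrt n)$. These polynomials are dense in $L^2(\pi)$. By \eqref{eq:basic}, the agreement extends to bounded $\chi$ that are continuous $\pi$-almost everywhere.

The noise averages of $g$, $g'$ and $g^2$ are of this type, since the limit of $\tau$ has a density. Hence \eqref{eq:saddle} holds approximately for the data, and $(y,\omega,p)$ has the same limit in both models. Lemma \ref{lem:stable} and Theorem \ref{thm:exact} give equality of the errors. \qed

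\subsection{Necessity of (Q)}\label{app:Q}

Let $\mathcal F(\lambda)=\E\min F/n$. We have $\partial_\lambda(\mathcal F/\lambda)=-\E\etr/\lambda^2$, and $\etr$ is UI. Integrating from $\lambda$ to $\infty$ shows that universality of $\etr$ for all $\lambda$ implies that of $\mathcal F$, and hence that of $\E|\hat\theta|^2/n$.

Take $\ell=\frac12(y-t)^2$ with independent standard Gaussian labels. Then $\mathcal F=\frac\lambda{2n}\E\tr(XX^\top+\lambda)^{-1}$, and
\[
\Lambda:=\tfrac1n\E\log\det(I+XX^\top/\lambda)=\int_\lambda^\infty\big(1-2\mathcal F(s)\big)\frac{\mathrm ds}s,\qquad 0\le1-2\mathcal F(s)\lesssim\frac1s .
\]
So $\Lambda$ is asymptotically the same in both models.

Fix $\kappa$ with $\df(\kappa)<1$. Put $a=1-\df(\kappa)$, $\lambda=a\kappa$ and $\mathsf H(t)=t-1-\log t\ge0$. For Gaussian rows, the Shannon transform of the Marchenko--Pastur law \cite[Thm.~2.39]{TV} gives
\begin{equation}\label{eq:shannon}
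\Lambda_{\rm G}=\tfrac1n\log\det(I+\Sigma/\kappa)+\mathsf H(a)+o(1).
\end{equation}

We now bound $\Lambda$ for an arbitrary law. Let $V(x)=x^\top(\lambda+a\Sigma)^{-1}x$, $w=1/(1+V(x))$ and $w_i=w(x_i)$. Write $\mathsf e_j$ for the sum of the principal minors of order $j$. For a set $I$ of $j$ rows, the Cauchy--Binet formula gives (compare \cite{vdV})
\[
\E\Big[\det(X_IX_I^\top)\prod_{i\in I}w_i\Big]=j!\,n^{-j}\,\mathsf e_j(T_2[w]).
\]
Summing over $I$,
\[
\E\Big[\det(I+XX^\top/\lambda)\prod_{i=1}^nw_i\Big]=\frac{n!}{n^n}\sum_{j\le n}\frac{(n\E w)^{n-j}}{(n-j)!}\,\frac{\mathsf e_j(T_2[w])}{\lambda^j}\le\frac{n!}{n^n}\,e^{n\E w}\det\big(I+T_2[w]/\lambda\big).
\]
Apply Jensen's inequality and Stirling's formula, and bound the concave function $\log\det$ by its tangent at $\lambda+a\Sigma$. This gives
\begin{align*}
\Lambda&\le\tfrac1n\log\det(I+\Sigma/\kappa)+\E\big[(w-a)V(x)+\mathsf H(w)\big]+o(1)\\
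&=\Lambda_{\rm G}-\E\,\mathsf H\big(a(1+V(x))\big)+o(1).
\end{align*}
So $a(1+V(x))\simeq1$, which means $x^\top(\Sigma+\kappa)^{-1}x\simeq\df(\kappa)$. This holds for all large $\kappa$. The functions $1/(s+\kappa)$ with $\kappa$ large span a dense subspace of the continuous functions on a bounded interval, so (Q) follows. Only statement (ii) of Corollary \ref{cor:random} was used. \qed

\subsection{Necessity of (P)}

Assume universality, and hence (Q). The idea is to perturb ridge regression on a small fraction of the samples, and to read off (P) from the resulting equations.

Fix $\kappa$ with $\df(\kappa)<1$, and put $a_0=1-\df(\kappa)$ and $\lambda=a_0\kappa$. Fix also $\epsilon\in[0,\frac12]$, $r\in\R$ and a continuous $f:\R\to[0,1]$. Mark each sample independently with probability $\epsilon$.
\begin{itemize}
\item An unmarked sample has loss $\frac12(t-\tau-\eta)^2$, where now $\eta$ is uniform on $[-1,1]$.
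\item A marked sample has loss $\log(1+e^{t-r})$ with probability $f(\tau)$, and zero loss otherwise.
\end{itemize}
With a label that records $\tau$, $\eta$ and the choice of loss, this is a task.

Apply Proposition \ref{prop:loo} to the regular approximations of this loss. Keep $R$ fixed, and let the approximation improve slowly enough with $n$ that all conclusions persist. We obtain $(\mu,A,B)$ for the data, and \eqref{eq:gauss} with a constant $V$ for the Gaussian model. Several bounds are uniform in the approximation: $g'$ and $\|A\|$ are bounded, and $\omega^2$ and $g^2\lesssim1+\tau^2+\omega^2$ are UI. So $g$ and $g'$ agree with those of the original loss up to $o(1)$ in $L^2$. By universality of the test errors, $(y,\omega)$ has the same limit law in both models.

\paragraph{Step 1: the leverage is constant.} Let $q(y,t)$ be either $\eta t$ or $(\eta^2-\frac13)t^2$ on unmarked samples, and zero on marked ones. For small $|s|$, the function $\ell+sq$ is an admissible loss after adding a multiple of $1+\tau^2$. The original objective satisfies
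\begin{equation}\label{eq:strong}
F(\theta)\ge F(\hat\theta)+\tfrac12\sum_{i\text{ unmarked}}\big(x_i^\top(\theta-\hat\theta)\big)^2.
\end{equation}
So in each model, adding $sq$ changes $\mathcal F$ by $s\,\E q(y_n,x_n^\top\hat\theta)+O(s^2)$, uniformly in $n$. Since $\mathcal F$ is universal, so is $\E q(y_n,x_n^\top\hat\theta)$.

The training scores of the regular problem have UI squares. Indeed, an unmarked score lies between its leave-one-out value and $\tau+\eta$, and a marked score is within $O(1)$ of its leave-one-out value. The regular minimizer therefore minimizes $F$ up to $o(n)$ in mean. By \eqref{eq:strong}, it has asymptotically the same unmarked scores as $\hat\theta$. Proposition \ref{prop:loo} now shows that $\E q(y,p)$ is universal.

On unmarked samples, $p=p_0+Y\eta+o(1)$, where $Y=V(x)/(1+V(x))$ and $(p_0,Y)$ is independent of $\eta$. The two choices of $q$ give nonzero multiples of $\E Y$ and $\E Y^2$. In the Gaussian model $Y$ is constant. Hence $V(x)\simeq V$ for the data too. It follows that $\E g'=a+o(1)$ and $\E g^2=b+o(1)$.

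\paragraph{Step 2: $A$ and $\mu$ take their Gaussian values.} Let $\Xi=A-a\Sigma=T_2[g'-a]+o(\sqrt n)$. Both $x^\top Qx$ and $x^\top Q_{\rm G}x$ concentrate, by Step 1 and (Q). So $\tr\Xi Q$ and $\tr\Xi Q_{\rm G}$ are $o(n)$. Therefore
\[
\|\Xi\|_F^2\lesssim\tr(\Xi Q_{\rm G}\Xi Q)=\tr\Xi(Q_{\rm G}-Q)=o(n).
\]
In particular $Q=Q_{\rm G}+o(\sqrt n)$. By (Q), the quantities
\[
\tr QBQ=T_0[g^2|Qx|^2]+o(n),\qquad\tr\Sigma QBQ=T_0[g^2\,x^\top Q\Sigma Qx]+o(n)
\]
then take their Gaussian values up to $o(n)$. So do $\E|\hat\theta|^2$, $n\E\omega^2$ and $n\E\tau\omega$, by universality. Subtracting, the same is true of $|\mu|^2$, $\mu^\top\Sigma\mu$ and $\theta_0^\top\Sigma\mu$. The strongly convex function
\[
\mu\mapsto\lambda|\mu|^2+a\,\mu^\top\Sigma\mu-2\beta\,\theta_0^\top\Sigma\mu
\]
is minimized at $\mu_{\rm G}$, and its value at $\mu$ is within $o(n)$ of the minimum. Hence $\mu=\mu_{\rm G}+o(\sqrt n)$.

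\paragraph{Step 3: isolating the marked samples.} By Step 2 and \eqref{eq:saddle}, $T_1[g]$ and $T_2[g']$ agree in the two models up to $o(\sqrt n)$. The unmarked samples contribute
\[
\frac{1-\epsilon}{1+V}\,\Sigma(\mu_{\rm G}-\theta_0)\qquad\text{and}\qquad\frac{1-\epsilon}{1+V}\,\Sigma
\]
in both models. So for $\epsilon>0$ the marked contributions agree. After division by $\epsilon$ these are $T_1[f(\tau)\Gamma_V(\omega-r)]$ and $T_2[f(\tau)\Gamma_V'(\omega-r)]$, where $\Gamma_V$ is the function $g(\cdot,V)$ of the loss $\log(1+e^t)$.

Now let $\epsilon\to0$ after $n\to\infty$. By Lemmas \ref{lem:perturb} and \ref{lem:stable}, in each model $\omega$ converges in $L^2$ to the score $\omega_0$ of the task with $\epsilon=0$. Also $a(1+V)=1+O(\epsilon)$, that is, $a+\df(\lambda/a)=1+O(\epsilon)$. The left side increases in $a$ with slope at least $1$. So $a\to a_0$ and $V\to V_0=1/a_0-1$.

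For $j=1,2$, let $\mathcal X_j$ be the space of bounded continuous $\chi$ for which $T_j[\chi(\tau,\omega_0)]$ agrees in the two models up to $o(\sqrt n)$. By \eqref{eq:basic} it is closed under bounded, locally uniform limits. We have shown that it contains $f(\tau)k_j(\omega-r)$ for all $f$ and $r$, where
\[
k_1=\Gamma_{V_0}(\cdot+1)-\Gamma_{V_0},\qquad k_2=\Gamma_{V_0}'.
\]
These kernels are positive with exponential tails, so their Fourier transforms have isolated zeros. Integrating against $e^{itr}\dd r$ shows that $\mathcal X_j$ contains $f(\tau)e^{it\omega}$ for a dense set of $t$. By linearity and closure, it contains every bounded continuous function.

\paragraph{Step 4: removing the Gaussian noise.} Take $\epsilon=0$. For $|x|\le R$, the average of $g^2$ over $\eta$ is $a_0^2\big((\omega_0-\tau)^2+\frac13\big)+o(1)$. By uniform integrability, truncating this at a high level changes $\|T_2[g^2]\|_*/n$ by an arbitrarily small amount, and the same bound holds for the trace norm of the discarded part. Step 3 then gives $\|B-b\Sigma\|_*=o(n)$. By (Q), $\sigma(x)$ concentrates around its Gaussian value $\sigma$. So in both models
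\[
\E_\xi\,e^{i(s\tau+t\omega_0)}\simeq e^{-t^2\sigma^2/2}\,e^{i(s\theta_0+t\mu_{\rm G})^\top x}.
\]
For this task, \eqref{eq:saddle} gives $\mu_{\rm G}=\theta_0-\kappa(\Sigma+\kappa)^{-1}\theta_0+o(\sqrt n)$. Thus $s\theta_0+t\mu_{\rm G}$ runs over all teacher directions with parameter $\kappa$. Equality of the test laws gives the first term of (P), and Step 3 gives the other two. This completes the proof of Theorem \ref{thm:iff}. \qed

\subsection{Proof of Corollary \ref{cor:gmm}}

Within cluster $c$, the form $x^\top\Sigma^jx$ concentrates around $\tr(\Sigma_c\Sigma^j)/n$. So (Q) is equivalent to the first condition in \eqref{eq:gmm}. Next, $\Phi=\sum_cp_c\Phi_c$, where
\[
\Phi_c(v)=\exp\big(im_c^\top v/\sqrt n-v^\top\Sigma_cv/2n\big).
\]
Suppose that (P) holds, and apply it at $sv$ for all real $s$. The functions $s\mapsto e^{ims-qs^2}$ with distinct $(m,q)$ are linearly independent. This forces the other two conditions in \eqref{eq:gmm}.

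Conversely, these two conditions give $\Phi_c(v)-\Phi_{\rm G}(v)\to0$ and $\sum_cp_c\Sigma_cv=\Sigma v+o(\sqrt n)$. Moreover,
\[
\nabla\Phi=\sum_cp_c\Phi_c\Big(\frac{im_c}{\sqrt n}-\frac{\Sigma_cv}n\Big),\qquad\nabla^2\Phi=-\frac1n\sum_cp_c\Phi_c\Sigma_c+O(1/n),
\]
with the error measured in Frobenius norm. Since $\sum_cp_cm_c\to0$ and $\|\Sigma-\sum_cp_c\Sigma_c\|_F\lesssim1$, condition (P) follows. \qed

\subsection{Proof of Corollary \ref{cor:random}}

Clearly (i) implies (ii), and (ii) implies (iii) by Appendix \ref{app:Q}. Assume (Q). We check that (P) holds in probability over $\theta_0$. We may restrict to $|x|\le R$, so that \eqref{eq:delta} holds.

A teacher direction has the form $v=M\theta_0$, where $M$ is a bounded continuous function of $\Sigma$. Let $c(x)=e^{-|Mx|^2/2}$ and $\bar c=e^{-\tr(\Sigma M^2)/2n}$. Then $c(x)\simeq\bar c$ by (Q), and $\Phi_{\rm G}(v)\simeq\bar c$. Define
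\[
f_1(x)=e^{iv^\top x}-c(x),\qquad f_2(x)=f_1(x)-ic(x)\,v^\top x .
\]
With $\varrho=x^\top M^2x'$, averaging over $\theta_0$ gives
\[
\E f_1(x)\overline{f_1(x')}=c(x)c(x')(e^\varrho-1),\qquad\E f_2(x)\overline{f_2(x')}=c(x)c(x')(e^\varrho-1-\varrho).
\]
Hence $\E|T_0[f_1]/n|^2\lesssim n^{-1/2}$, and
\[
\E\|T_2[f_1]\|_F^2+\E|T_1[f_2]|^2\lesssim\iint\big(|\varrho|(x^\top x')^2+\varrho^2|x^\top x'|\big)\dd\nu\dd\nu\lesssim n\delta^{1/2}.
\]
Since $x$ is centered, $T_1[c]=o(\sqrt n)$. Also $T_2[c]=\bar c\,\Sigma+o(\sqrt n)$. It follows that $T_1[c\,v^\top x]=T_2[c]M\theta_0=\bar c\,\Sigma v+o(\sqrt n)$ in $L^2$. These estimates give (P) in probability.

Every subsequence has a further subsequence along which (P) holds almost surely for all rational $(s,t,\kappa)$. By continuity it then holds for all parameters. Theorem \ref{thm:iff}, applied conditionally on $\theta_0$, gives (i). \qed

\end{document}
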